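# Exact asymptotics of resonance widths for Helmholtz resonators with general necks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Dirichlet Helmholtz resonator with a straight neck of width $\varepsilon$, the resonance width was known up to a factor $e^{o(1/\varepsilon)}$, under a simplicity and nodal hypothesis. We determine it up to a factor $1+o(1)$. We first do this for necks of arbitrary shape, in terms of a positive conductance. We then compute the conductance for curved tubes of variable cross-section, in every dimension. For straight necks we also prove an exponential lower bound with no hypothesis on the eigenvalue.

## 1. Introduction

### Setting

Let $n\ge2$. The cavity $\Omega_1$ and the exterior $\Omega_2$ are smooth connected open subsets of $\mathbb R^n$ with disjoint closures. The sets $\Omega_1$ and $\mathbb R^n\setminus\Omega_2$ are bounded. Put $\Omega_0=\Omega_1\cup\Omega_2$, let $\nu$ be its inward unit normal, and fix $p_j\in\partial\Omega_j$.

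A *resonator* is a family of connected open sets $\Omega(\varepsilon)\supset\Omega_0$. Its neck is $N=\Omega(\varepsilon)\setminus\Omega_0$, its apertures are $\Gamma_j=\Omega(\varepsilon)\cap\partial\Omega_j$, and $\Gamma=\Gamma_1\cup\Gamma_2$. We assume only that, as $\varepsilon\to0$,
$$|N|\to0,\qquad \sup_{x\in\Gamma_j}|x-p_j|\to0\quad(j=1,2).$$

A number $\rho$ near the positive axis is a *resonance* if $(\Delta+\rho)u=0$ has a nonzero outgoing solution that lies locally in $H^1_0(\Omega(\varepsilon))$. This agrees with the definition by complex scaling [DZ, Ch. 4].

Fix a Dirichlet eigenvalue $\lambda_0$ of $\Omega_1$. Let $u_1,\dots,u_d$ be a real orthonormal basis of its eigenspace $\mathcal E$, and put $b=(\partial_\nu u_i(p_1))_i\in\mathbb R^d$.

### Previous results

Consider a straight neck of length $L$ and cross-section $\varepsilon D$, and let $\alpha^2$ be the first Dirichlet eigenvalue of $D$. Hypothesis **(H)** says that $\lambda_0$ is simple and that $u_1$ has no zeros in $\Omega_1$ near $p_1$. By Hopf's lemma, this means $d=1$ and $b\ne0$. Under (H), the resonance $\rho\to\lambda_0$ satisfies
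$$\lim_{\varepsilon\to0}\varepsilon\log|\operatorname{Im}\rho|=-2\alpha L.\tag{1}$$

The upper bound is due to Hislop and Martinez [HM]. Martinez and Nédélec [MN] proved the lower bound for cubical sections and $n\le12$, under a convexity and symmetry condition at $p_2$. Duyckaerts, Grigis and Martinez proved (1) in all dimensions for smooth sections and transversal junctions, first for the ground state [DGM1] and then under (H) [DGM2]. To my knowledge, this is the best previous result.

Neumann walls and walls of zero thickness lead to different regimes; see [Ga, S].

### New results

Fix bounded smooth connected sets $\omega_j\subset\Omega_j$ that coincide with $\Omega_j$ near $p_j$, and put $W=\omega_1\cup N\cup\omega_2$. By the Faber–Krahn inequality, we can take the $\omega_j$ so small that the first Dirichlet eigenvalue of $W$ is at least $\lambda_0+2$ for small $\varepsilon$.

For real $\lambda$ near $\lambda_0$, let $v_\lambda\in H_0^1(W)$ solve $(-\Delta-\lambda)v_\lambda=dS|_{\Gamma_1}$. Define
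$$\tau(\lambda)=\int_{\Gamma_2}v_\lambda\,dS,\qquad \kappa=\int_{\Gamma_1}v_{\lambda_0}\,dS .$$
We call $\tau$ the *conductance* of the neck.

Fix a large $R$ and put $\operatorname{Fl}(u)=\operatorname{Im}\int_{|x|=R}\bar u\,\partial_ru$. Let $\Psi$ be the outgoing solution of $(\Delta+\lambda_0)\Psi=0$ in $\Omega_2$ with Dirichlet data $\delta_{p_2}$, and set $\sigma=\operatorname{Fl}(\Psi)$. We will see that $\tau,\kappa,\sigma>0$.

**Theorem 1 (arbitrary necks).** *There is a closed disc $\mathbb D$ centred at $\lambda_0$ which, for small $\varepsilon$, contains at least one and at most $d$ resonances. They all tend to $\lambda_0$. If $b\neq0$, exactly one of them satisfies*
$$\rho=\lambda_0-(|b|^2+o(1))\kappa,\qquad \operatorname{Im}\rho=-(\sigma|b|^2+o(1))\,\tau(\operatorname{Re}\rho)^2,\tag{2}$$
*and the others satisfy $\rho=\lambda_0+o(\kappa)$ and $\operatorname{Im}\rho=o(\tau(\operatorname{Re}\rho)^2)$.*

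**Tubes.** Let $\gamma:[-\ell,L+\ell]\to\mathbb R^n$ be a smooth embedded unit-speed curve. Assume that $\gamma(s)$ lies in $\Omega_1$ for $s<0$, in $\Omega_2$ for $s>L$, and outside $\overline{\Omega_0}$ for $0<s<L$. Assume also that it crosses $\partial\Omega_0$ transversally at $\gamma(0)=p_1$ and $\gamma(L)=p_2$.

Choose an orthonormal normal frame with $\mathbf n_i'=-k_i\gamma'$, so that $k=(k_i)$ is the curvature vector. Let $D_s$ be the images of a bounded smooth domain $D\subset\mathbb R^{n-1}$ under a smooth family of diffeomorphisms. A *tube resonator* is $\Omega(\varepsilon)=\Omega_0\cup T$, where
$$T=\Big\{\gamma(s)+\varepsilon\sum Y_i\mathbf n_i(s):\ -\ell<s<L+\ell,\ Y\in D_s\Big\}.$$
The neck is *straight* if $k=0$ and $D_s=D$. In that case we also allow $D$ to be merely Lipschitz, which includes the cubes of [MN].

Let $\alpha(s)^2$ be the first Dirichlet eigenvalue of $D_s$, with normalized eigenfunction $\psi_s>0$. Put
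$$\bar Y(s)=\int_{D_s}Y\psi_s^2\,dY,\qquad \Theta(s)=\frac1\varepsilon\int_0^s\alpha\,(1-\varepsilon\, k\cdot\bar Y)\,ds'.$$

**Junction constants.** Magnifying by $1/\varepsilon$ at $p_j$ gives in the limit a Lipschitz domain $Z_j$. It is the union of the half-space $H_j=\{X\cdot\nu(p_j)>0\}$ and a cylinder with section $D_0$ or $D_L$. Let $(t,Y)$ be the coordinates on the cylinder, with $t=0$ at the origin and $t\to+\infty$ into the neck. Put $\Sigma_j=Z_j\cap\partial H_j$.

Let $\mathcal H(Z_j)$ be the space of $U\in H^1_{\rm loc}(\mathbb R^n)$ with $\nabla U\in L^2$ and $U=0$ off $Z_j$. The complement of $Z_j$ contains a cone, so Poincaré's inequality holds on large balls and annuli. Hence $\mathcal H(Z_j)$ is a Hilbert space for the norm $\|\nabla U\|$, and $C_c^\infty(Z_j)$ is dense in it.

For a polynomial $h$ on $\partial H_j$, extended to be constant in the normal direction, let $U_h\in\mathcal H(Z_j)$ solve $-\Delta U_h=h\,dS|_{\Sigma_j}$. Separation of variables defines a number $c_j(h)$ by
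$$U_h(t,\cdot)=c_j(h)\,(2\alpha)^{-1/2}e^{-\alpha t}\psi+o(e^{-\alpha t})\quad\text{in }L^2,\ t\to\infty,\tag{3}$$
where $\alpha,\psi$ are taken at $s=0$ or $s=L$. By the maximum principle, $c_j(h)>0$ if $h\ge0$ and $h\not\equiv0$.

If $0\ne\varphi\in\mathcal E$, then $\partial_\nu\varphi|_{\partial\Omega_1}$ vanishes to finite order at $p_1$. Otherwise the equation would force all derivatives of $\varphi$ to vanish there. Odd reflection in boundary normal coordinates would then contradict strong unique continuation for Lipschitz metrics [AKS].

**Theorem 2 (exact asymptotics).** *For a tube resonator the following hold.*

*(a) If $b\ne0$, the resonance in (2) satisfies*
$$\operatorname{Im}\rho\sim-\sigma|b|^2c_1(1)^2c_2(1)^2\;\varepsilon^{2n}e^{-2\Theta(L)}.$$

*(b) Let $\lambda_0$ be simple. Write $\partial_\nu u_1(x)=h(x-p_1)+O(|x-p_1|^{m+1})$ on $\partial\Omega_1$, with $h\ne0$ a homogeneous polynomial of degree $m$ on $\partial H_1$. Then*
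$$\operatorname{Im}\rho=-\big(\sigma\,c_1(h)^2c_2(1)^2+o(1)\big)\,\varepsilon^{2n+2m}e^{-2\Theta(L)}.$$

For a straight neck $\Theta(L)=\alpha L/\varepsilon$, so (a) sharpens (1) in every case covered by [MN, DGM1, DGM2].

**Theorem 3 (the plane).** *Let $n=2$, let $D_0=(-1,1)$, and let $\lambda_0$ be simple. Then $c_1(h)=0$ if and only if $m$ is odd and $\gamma$ is perpendicular to $\partial\Omega_1$.*

*If the neck is straight and perpendicular at both ends, and (H) holds, then*
$$\operatorname{Im}\rho\sim-\frac{256}{\pi^2e^4}\,\sigma\,|\partial_\nu u_1(p_1)|^2\,\varepsilon^4e^{-\pi L/\varepsilon}.$$

So the nodal hypothesis in the main theorem of [MN] is unnecessary, except possibly for odd $m$ at a perpendicular junction. The next theorem covers that case too, and shows that (1) can fail there.

**Theorem 4 (no hypothesis on the eigenvalue).** *Let the neck be straight, and let $\alpha_1^2<\alpha_2^2\le\cdots$ be the Dirichlet eigenvalues of $D$. For every $\lambda_0$ there is an index $l_0$ such that all resonances in $\mathbb D$ satisfy*
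$$\liminf_{\varepsilon\to0}\varepsilon\log|\operatorname{Im}\rho|\ge-2\alpha_{l_0}L.$$
*If $n=2$, $D=(-1,1)$ and $\lambda_0$ is simple, one can take $l_0=2$, which gives the bound $-2\pi L$. This is optimal: if in addition $\Omega_0$ is symmetric about the axis of the neck and $u_1$ is odd, then $\varepsilon\log|\operatorname{Im}\rho|\to-2\pi L$.*

We do not determine the exact rate in every degenerate case.

### Method and credits

We use no Carleman estimates to propagate smallness. Instead we reduce the problem to the apertures, where the neck acts as a positive operator $L^\infty\to L^1$. The norm of that operator is exactly $\tau$. Errors are therefore small relative to $\tau$, however small $\tau$ may be.

Positivity in the neck was used in [BHM, DGM1], and together with Faber–Krahn in [DGM2]. The number $\kappa$ and the profiles $U_h$ are versions of the thin torsional rigidity and torsion functions of [AO]. The paper [AFT] finds a transmitted amplitude of order $\varepsilon^ne^{-\alpha/\varepsilon}$, with two junction constants, for a self-adjoint weighted problem in two half-spaces joined by a straight circular tube. The Wronskian in Section 3 follows the interaction formula of tunnelling theory [HS].

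## 2. Proof of Theorem 1

Constants $c,C>0$ are independent of $\varepsilon$. Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and put $R_1(z)=(-\Delta_{\Omega_1}-z)^{-1}(1-\Pi)$. We use two standard facts from obstacle scattering [DZ].

* The outgoing Dirichlet resolvent $R_2(z)$ of $\Omega_2$ is holomorphic near $\lambda_0$, and it gives the unique outgoing solution there.
* For $\lambda>0$, an outgoing solution in $\Omega_2$ with far-field pattern $u_\infty$ has $\operatorname{Fl}(u)=\sqrt\lambda\,\|u_\infty\|^2$. If $u_\infty=0$, then $u=0$ (Rellich's theorem).

In particular $\sigma>0$. Choose $\mathbb D$ of radius less than $\frac12\min(1,\lambda_0)$, such that $R_1$ and $R_2$ are holomorphic near $\mathbb D$.

### 2.1. The neck operator

Put $q_z(v,\xi)=\int(\nabla v\cdot\nabla\xi-zv\xi)$. For $|z-\lambda_0|\le1$ we have $\operatorname{Re}q_z(v,\bar v)\ge c\|v\|_{H^1}^2$ on $H^1_0(W)$. For $g=(g_1,g_2)\in L^\infty(\Gamma)$, define $G(z)g\in H_0^1(W)$ by
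$$q_z(G(z)g,\xi)=\int_\Gamma g\,\xi\qquad\text{for all }\xi\in H^1_0(W).$$
Let $K(z)g=G(z)g|_\Gamma$. We regard its blocks as operators $K_{ij}:L^\infty(\Gamma_j)\to L^1(\Gamma_i)$.

For real $\lambda\in\mathbb D$, testing with the negative part shows that $G(\lambda)$ preserves positivity. Hence
$$\|K_{21}(\lambda)\|=\tau(\lambda),\qquad\|K_{11}(\lambda_0)\|=\kappa.\tag{4}$$
The set $W$ is connected because $\Omega(\varepsilon)$ and the $\omega_j$ are. So the nonzero superharmonic function $v_\lambda\ge0$ is positive, and $\tau,\kappa>0$.

Let $\xi\in H_0^1(W)$. The trace theorem on the fixed sets $\omega_j$ gives
$$\|\xi\|_{L^1(\Gamma)}\le C|\Gamma|^{1/2}\|\xi\|_{H^1}=o(1)\|\xi\|_{H^1}.\tag{5}$$
By Cauchy–Schwarz, also $\|\xi\|_{L^1(\Gamma_1)}=q_{\lambda_0}(v_{\lambda_0},|\xi|)\le C\kappa^{1/2}\|\xi\|_{H^1}$. Therefore, uniformly for $|z-\lambda_0|\le1$,
$$\|K\|=o(1),\qquad\|K_{11}\|\le C\kappa,\qquad\|K_{12}\|+\|K_{21}\|=o(\kappa^{1/2}).\tag{6}$$
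By Cauchy's estimates, the $z$-derivatives satisfy the same bounds on $\mathbb D$.

### 2.2. Reduction to the apertures

Fix $r>0$ with $\Omega_0\cap B(p_j,3r)\subset\omega_j$. Take $\chi_j\in C_c^\infty(B(p_j,2r))$ equal to $1$ on $B(p_j,r)$. Define $\chi=\chi_j$ on $\Omega_j$ and $\chi=1$ on $N$. For small $\varepsilon$, this function is smooth on $\Omega(\varepsilon)$, and $\Gamma_j$ lies in $\Gamma_j^*=\partial\Omega_j\cap\overline B(p_j,r/2)$.

Let $P_j(z)$ be the Poisson operator of $\Delta+z$ on $\omega_j$. It is bounded from $L^1(\partial\omega_j)$ to $L^1(\omega_j)$, and its kernel is smooth up to the boundary off the diagonal. On $L^1(\Gamma_j^*)$ define
$$F_j=[\Delta,\chi_j]P_j,\qquad Q_1=R_1F_1-\Pi\chi_1P_1,\qquad Q_2=R_2F_2.$$

The kernel of $F_j$ is smooth. By elliptic regularity, $Q_j(z)$ is bounded into $C^2(\overline{\Omega_j}\cap\overline B(0,R+1))$. It is holomorphic in $z$ and independent of $\varepsilon$. Moreover $Q_2$ has a smooth kernel $Q_2(z;x,y)$, and $\chi_2P_2+Q_2$ is the outgoing Poisson operator of $\Omega_2$. In particular $Q_2(\lambda_0;x,p_2)=\Psi(x)$ near $|x|=R$.

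Set $M(z)f=(\partial_\nu Q_jf_j|_{\Gamma_j})_{j=1,2}$. This operator is block diagonal and uniformly bounded from $L^1(\Gamma)$ to $L^\infty(\Gamma)$.

**Lemma 5.** *For $z\in\mathbb D$, outgoing Dirichlet solutions $u$ of $(\Delta+z)u=0$ in $\Omega(\varepsilon)$ correspond to solutions $(\varphi,f,g)\in\mathcal E\times L^1(\Gamma)\times L^\infty(\Gamma)$ of*
$$f=Kg,\qquad g=(\partial_\nu\varphi,0)+Mf,\tag{7}$$
$$(\lambda_0-z)\int_{\Omega_1}\varphi\, u_i=\int_{\Gamma_1}f_1\,\partial_\nu u_i\qquad(1\le i\le d).\tag{8}$$
*Here $\varphi=\Pi u$, $f=u|_\Gamma$, and $u=\chi v+\tilde u$ with $v=G(z)g$. The function $\tilde u$ equals $\varphi+Q_1f_1$ on $\Omega_1$, $Q_2f_2$ on $\Omega_2$, and $0$ on $N$.*

*Proof.* Given $u$, define $\varphi$ and $f$ as stated. The trace of $u$ vanishes on $\partial\Omega_0\setminus\Gamma$, so Green's formula on $\Omega_1$ gives (8).

Put $v=u$ on $N$ and $v=P_jf_j$ on $\omega_j$. Then $v-\chi u\in H_0^1(\omega_1\cup\omega_2)$, so $v\in H^1_0(W)$. The function $\tilde u=u-\chi v$ is outgoing, vanishes on $N$ and on $\partial\Omega_0$, and solves $(-\Delta-z)\tilde u=F_jf_j$ in $\Omega_j$. It therefore has the stated form.

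Let $\xi$ be a test function on $\Omega(\varepsilon)$ supported in $N\cup B(p_1,r)\cup B(p_2,r)$. Integration by parts gives $q_z(\tilde u,\xi)=-\int_\Gamma\partial_\nu\tilde u\,\xi$. So the equation for $u$ in this region is equivalent to $q_z(v,\xi)=\int_\Gamma\partial_\nu\tilde u\,\xi$. Since $v$ also solves the equation in each $\omega_j$, this means that $v=Gg$ with $g=\partial_\nu\tilde u|_\Gamma$. That is (7).

Conversely, given a solution of (7) and (8), define $u$ by the stated formula. Then $v=P_jf_j$ in $\omega_j$, and $\Pi u=\varphi$. The same computations show that $u$ solves the equation in $\Omega_2$, and that $(\Delta+z)u\in\mathcal E$ in $\Omega_1$. By (8) and Green's formula, this element of $\mathcal E$ is orthogonal to every $u_i$, so it vanishes. The previous paragraph then gives the equation near $N$. ∎

Since $\|MK\|\to0$, system (7) has a unique solution for every $\varphi\in\mathcal E$ and $z\in\mathbb D$. In particular, $\Pi u$ determines $u$. Put
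$$\beta=\|\partial_\nu\varphi\|_{L^\infty(\Gamma_1)},\qquad\mu=\|K_{21}(z)\|.$$
The Neumann series gives $g=(\partial_\nu\varphi,0)+o(\beta)$. The equation $g_2=M_2(K_{21}g_1+K_{22}g_2)$ then gives $g_2=O(\mu\beta)$. Using (6), we obtain in $L^1$
$$f_1=K_{11}(z)\partial_\nu\varphi+o(\kappa\beta),\qquad f_2=K_{21}(z)\partial_\nu\varphi+o(\mu\beta).\tag{9}$$

### 2.3. Location of the resonances

Write $\varphi=\sum a_iu_i$. Equation (8) becomes $(z-\lambda_0+\mathcal A(z))a=0$ for a holomorphic matrix $\mathcal A$. We have $\partial_\nu u_i=b_i+o(1)$ on $\Gamma_1$. So (4), (6) and (9) give
$$\mathcal A(z)=\kappa\big(bb^T+O(|z-\lambda_0|)+o(1)\big).$$
By Rouché's theorem, $\det(z-\lambda_0+\mathcal A(z))$ has $d$ zeros in $\mathbb D$, counted with multiplicity. These are the resonances. Each satisfies $|z-\lambda_0|\le\|\mathcal A\|\le C\kappa\to0$.

Put $z=\lambda_0+\kappa\eta$. Then $\det(\eta+\mathcal A/\kappa)\to\eta^{d-1}(\eta+|b|^2)$ locally uniformly. If $b\ne0$, Hurwitz's theorem gives one zero with $\eta\to-|b|^2$, and the others have $\eta\to0$.

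A unit null vector satisfies $\eta a+(b\cdot a)b=o(1)$. Taking the product with $\bar a$ gives
$$|\partial_\nu\varphi(p_1)|^2=|b\cdot a|^2=-\eta+o(1).\tag{10}$$

### 2.4. The width

Let $\rho\in\mathbb D$ be a resonance, put $\lambda=\operatorname{Re}\rho$, and normalize $\|\varphi\|_{L^2}=1$. Both $\|v\|_{H^1}$ and $\|f\|_{L^1}$ tend to $0$, so $\int_{|x|<R}|u|^2\to1$. Green's formula gives
$$-(1+o(1))\operatorname{Im}\rho=\operatorname{Fl}(Q_2(\rho)f_2).\tag{11}$$

The kernel of $Q_2$ is smooth, so $Q_2(\rho)f_2=\Psi\int f_2+o(\|f_2\|_{L^1})$ in $C^1$ near $|x|=R$. By (9),
$$-\operatorname{Im}\rho=\sigma\Big|\int_{\Gamma_2}K_{21}(\rho)\partial_\nu\varphi\Big|^2+o(\mu^2\beta^2).$$
In particular $|\operatorname{Im}\rho|\le C\mu^2$. Hence
$$\|K_{21}(\rho)-K_{21}(\lambda)\|\le C|\operatorname{Im}\rho|\le C\mu^2=o(\mu).$$
By (4), $\mu=(1+o(1))\tau(\lambda)$. We conclude that every resonance in $\mathbb D$ satisfies
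$$-\operatorname{Im}\rho=\sigma\Big|\int_{\Gamma_2}K_{21}(\lambda)\partial_\nu\varphi\Big|^2+o\big(\beta^2\tau(\lambda)^2\big).\tag{12}$$

By (4), the integral equals $(\partial_\nu\varphi(p_1)+o(1))\tau(\lambda)$. Together with (10), this proves Theorem 1. ∎

## 3. Proof of Theorem 2

In this section $\lambda\in\mathbb D$ is real and may depend on $\varepsilon$. The maximum principle for $\Delta+\lambda$ holds on subdomains of $T$, because the first eigenvalue of $T$ tends to infinity.

By transversality, we can fix a large $t_0$ such that the part of $\overline T$ with $(t_0-1)\varepsilon\le s\le L-(t_0-1)\varepsilon$ misses $\overline{\Omega_0}$. This part separates $W$ into a cavity side and an exterior side. Cutoff functions of $s$ are extended by constants to the two sides.

### 3.1. Solutions in the tube

**Lemma 6.** *There are solutions $w_1,w_2\in H^1(T)$ of $(\Delta+\lambda)w=0$, vanishing on the lateral boundary, such that uniformly in $T$*
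$$w_1=(1+O(\varepsilon))\frac{\psi_s}{\sqrt{2\alpha}}e^{-\Theta(s)},\qquad w_2=(1+O(\varepsilon))\frac{\psi_s}{\sqrt{2\alpha}}e^{\Theta(s)-\Theta(L)}.$$

*Proof.* For a straight neck, take multiples of $\psi\exp(\pm\sqrt{\alpha^2-\varepsilon^2\lambda}\,s/\varepsilon)$.

In the smooth case, put $J=1-\varepsilon k\cdot Y$. Then
$$\Delta=J^{-1}\partial_sJ^{-1}\partial_s+\varepsilon^{-2}J^{-1}\nabla_Y\cdot J\nabla_Y.$$
With $S(s)=\int_0^s\alpha$, this gives
$$e^{\mp S/\varepsilon}(\Delta+\lambda)(e^{\pm S/\varepsilon}a)=\varepsilon^{-2}(\Delta_Y+\alpha^2)a+\varepsilon^{-1}\mathcal Ta+O(\|a\|_{C^2}),$$
where $\mathcal T=\pm(2\alpha\partial_s+\alpha')+2\alpha^2k\cdot Y-k\cdot\nabla_Y$.

For $|\eta|\le1$, let $B_\eta(s)>0$ solve
$$\pm(2\alpha B'+\alpha'B)+2\alpha^2(k\cdot\bar Y)B=\eta B\int_{D_s}\psi_s,\qquad B(0)=(2\alpha(0))^{-1/2}.$$
Since $\int\psi_s\partial_s\psi_s=0$ and $\int\psi_s\nabla_Y\psi_s=0$, this equation says that $\eta B_\eta-\mathcal T(B_\eta\psi_s)$ is orthogonal to $\psi_s$. So there is a unique $a_\eta\perp\psi_s$, vanishing on $\partial D_s$, with
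$$(\Delta_Y+\alpha^2)a_\eta=\eta B_\eta-\mathcal T(B_\eta\psi_s).$$
It is smooth in $(s,Y,\eta)$ up to the boundary, so $|a_\eta|\le C\psi_s$ by Hopf's lemma.

The function $w^\eta=e^{\pm S/\varepsilon}(B_\eta\psi_s+\varepsilon a_\eta)$ satisfies, uniformly in $\eta$,
$$(\Delta+\lambda)w^\eta=e^{\pm S/\varepsilon}\big(\eta B_\eta/\varepsilon+O(1)\big),\qquad w^\eta=(1+O(|\eta|+\varepsilon))\frac{\psi_s}{\sqrt{2\alpha}}e^{\pm\Theta}.$$
Choose $C_1$ large and then $C_2$ large. Then $(1-C_2\varepsilon)w^{C_1\varepsilon}$ is a subsolution lying below the supersolution $(1+C_2\varepsilon)w^{-C_1\varepsilon}$. The solution in $T$ with the boundary values of the subsolution lies between the two. The two choices of sign give $w_1$ and $e^{\Theta(L)}w_2$. ∎

We also need a local estimate. Suppose that $(\Delta+\lambda)E=0$ in the piece $|s-s_0|<\varepsilon$ of $T$, and that $E$ vanishes on its lateral boundary. Let $\langle E\rangle_{s_0}$ be the root mean square of $E$ over this piece. Then
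$$|E(s_0,Y)|\le C\langle E\rangle_{s_0}\,\psi_{s_0}(Y).\tag{13}$$
For smooth sections, rescale by $1/\varepsilon$ and use the boundary gradient estimate and Hopf's lemma. For a straight Lipschitz neck, add a variable $x_0$, so that $E\cosh(\sqrt\lambda x_0)$ is harmonic. Then rescale, and use local boundedness and the boundary Harnack principle [JK] to compare it with $e^{\alpha t}\psi$.

### 3.2. The junctions

**Lemma 7.** *Let $z=z_\varepsilon\in\mathbb D$. Suppose that*
$$\sup_{\Gamma_1}|g_1(x)-h((x-p_1)/\varepsilon)|\to0,\qquad\sup_{\Gamma_2}|g_2|\to0.$$
*Put $V_\varepsilon(X)=\varepsilon^{-1}(G(z)g)(p_1+\varepsilon X)$, extended by zero. Then $\nabla V_\varepsilon\to\nabla U_h$ in $L^2(\mathbb R^n)$ and $V_\varepsilon\to U_h$ in $L^2_{\rm loc}$. The same holds with the two ends exchanged.*

*Proof.* On the rescaled domain, $V_\varepsilon$ solves $\tilde q(V_\varepsilon,\xi)=\Lambda_\varepsilon(\xi)$. Here $\tilde q=q_{\varepsilon^2z}$ satisfies $\operatorname{Re}\tilde q(\xi,\bar\xi)\ge c\|\nabla\xi\|^2$, and $\Lambda_\varepsilon$ is integration against $g$ over the rescaled apertures.

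Each rescaled aperture lies in a ball of fixed radius, and that ball contains a unit ball disjoint from the rescaled domain. The Poincaré and trace inequalities therefore bound the $L^1$ norm of $\xi$ on the apertures by $C\|\nabla\xi\|$. Hence $\|\nabla V_\varepsilon\|\le C$.

Compact subsets of $Z_1$ eventually lie in the rescaled domain, and compact subsets of $\mathbb R^n\setminus\overline{Z_1}$ eventually lie outside it. So every weak $H^1_{\rm loc}$ limit of $V_\varepsilon$ belongs to $\mathcal H(Z_1)$ and solves the equation of $U_h$. Thus $V_\varepsilon\rightharpoonup U_h$.

The rescaled surface $\partial\Omega_1$ converges smoothly to $\partial H_1$ on compact sets. Compactness of traces gives $\Lambda_\varepsilon(\bar V_\varepsilon)\to\int_{\Sigma_1}h\bar U_h$. Consequently, for $\xi\in C_c^\infty(Z_1)$,
$$\tilde q(V_\varepsilon-\xi,\overline{V_\varepsilon-\xi})\to\|\nabla(U_h-\xi)\|^2.$$
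Coercivity and the density of such $\xi$ give strong convergence. ∎

### 3.3. Transmission

**Proposition 8.** *If $g_1$ is real and satisfies the hypothesis of Lemma 7, then*
$$\int_{\Gamma_2}K_{21}(\lambda)g_1=\big(c_1(h)c_2(1)+o(1)\big)\,\varepsilon^ne^{-\Theta(L)}.$$

*Proof.* Put $v=G(\lambda)(g_1,0)$, $\hat v=G(\lambda)(0,1)$, and $E=v/\varepsilon-c_1(h)w_1$. Fix $\eta>0$.

By Lemmas 6 and 7 and by (3), $\limsup_{\varepsilon\to0}\langle E\rangle_{t\varepsilon}=o(e^{-\alpha(0)t})$ as $t\to\infty$. So (13) gives $|E|\le\eta w_1$ on the section $s=t\varepsilon$, for a large fixed $t$ and all small $\varepsilon$.

In the coordinates of Lemma 7, the piece of tube around $s=L-t_0\varepsilon$ escapes to infinity. Strong convergence of the gradients and the transverse Poincaré inequality give $\langle v/\varepsilon\rangle_{L-t_0\varepsilon}\to0$. On this piece $w_1\to0$, and $w_2$ is comparable to $\psi_s$. So (13) gives $|E|\le\eta w_2$ on the section $s=L-t_0\varepsilon$.

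By the maximum principle, $|E|\le\eta(w_1+w_2)$ between the two sections. The same argument applies to $\hat v/\varepsilon-c_2(1)w_2$.

Choose $s_*$ with $\Theta(s_*)=\Theta(L)/2$, and now put $t=(s-s_*)/\varepsilon$. The point $s_*$ converges to a point of $(0,L)$; let $\alpha,\psi$ be the data there. On $|t|\le2$ the functions $w_1$ and $w_2$ are comparable. Since $\eta$ is arbitrary, uniformly on $|t|\le2$,
$$\frac{e^{\Theta(L)/2}}{\varepsilon}\,v\to c_1(h)\frac{e^{-\alpha t}\psi}{\sqrt{2\alpha}},\qquad\frac{e^{\Theta(L)/2}}{\varepsilon}\,\hat v\to c_2(1)\frac{e^{\alpha t}\psi}{\sqrt{2\alpha}}.\tag{14}$$
Here all functions are extended by zero in $Y$. By Caccioppoli's inequality, the convergence also holds weakly in $H^1$ on $|t|<1$.

Let $\zeta(t)$ be a smooth function rising from $0$ to $1$ on $(-1,1)$. Then $q_\lambda(\hat v,\zeta v)=\int_{\Gamma_2}v$ and $q_\lambda(v,\zeta\hat v)=0$. Subtracting,
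$$\int_{\Gamma_2}v=\int\nabla\zeta\cdot(v\nabla\hat v-\hat v\nabla v)=\varepsilon^{n-2}\int J^{-1}\zeta'(t)\,(v\,\partial_t\hat v-\hat v\,\partial_tv)\,dt\,dY.$$
Inserting (14) gives the result. ∎

Taking $g_1=1$ yields
$$\tau(\lambda)\sim c_1(1)c_2(1)\,\varepsilon^ne^{-\Theta(L)}.$$
Part (a) of Theorem 2 now follows from (2). For part (b), take $g_1=\varepsilon^{-m}\partial_\nu u_1$ and use (12) with $\beta=O(\varepsilon^m)$. ∎

## 4. Proof of Theorem 3

Choose coordinates $X=(x,y)$ in which
$$Z_1=\{y>0\}\cup\{|x+\vartheta y|<x_*\},\qquad\vartheta\ge0.$$
The junction is perpendicular exactly when $\vartheta=0$. We may take $h=x^m$.

If $m$ is even, then $c_1(h)>0$. If $m$ is odd and $\vartheta=0$, then $U_h$ is odd in $x$, so $c_1(h)=0$.

Now let $m$ be odd and $\vartheta>0$. Write $V^*(x,y)=V(-x,y)$. The connected set $Z^-=Z_1\cap\{x<0\}$ consists of a quadrant and a triangle. Its mirror image lies in $Z_1$, and so does the mirror image of the open slanted side of the triangle.

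Let $F=\zeta(t)\psi(Y)$, where $\zeta\ge0$ is a bump function supported so far down the strip that $\operatorname{supp}F\subset\{x>0,\ y<0\}$. Let $V\in\mathcal H(Z_1)$ solve $-\Delta V=F$. Then $V>0$ in $Z_1$.

Put $\xi=(V-V^*)^+\mathbf 1_{x<0}$. Both $\xi$ and $\xi^*$ belong to $\mathcal H(Z_1)$, and
$$\|\nabla\xi\|^2=\int F\xi-\int F\xi^*\le0.$$
So $V^*-V\ge0$ in $Z^-$. This function is superharmonic there and positive near the slanted side, so it is positive throughout $Z^-$. Hence
$$\int FU_h=\int_{\Sigma_1}hV=\int_0^{x_*}x^m\big(V(x,0)-V(-x,0)\big)\,dx>0.$$
The left side is a positive multiple of $c_1(h)$, which proves the first assertion.

It remains to compute $c_j(1)$ when $\vartheta=0$. The Schwarz–Christoffel map $w\mapsto x+iy$ from the upper half-plane onto $Z_j$ has derivative $\frac2\pi\sqrt{w^2-1}/w$, and it equals $\frac2\pi w+O(1/w)$ at infinity. It follows that the profile for $h=1$ is $\frac2\pi\operatorname{Im}w-y^+$.

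For $0<w<1$,
$$t=-y=\frac2\pi\int_w^1\frac{\sqrt{1-u^2}}u\,du=\frac2\pi\Big(\log\frac2w-1\Big)+o(1)\qquad(w\to0).$$
So $|w|\sim\frac2e e^{-\pi t/2}$ in the strip, and the profile is asymptotic to $\frac4{\pi e}e^{-\pi t/2}\cos(\pi Y/2)$. Since $2\alpha=\pi$, we get $c_j(1)=4/(e\sqrt\pi)$. Theorem 2(a) gives the stated formula. ∎

## 5. Proof of Theorem 4

For the lower bound, it suffices to show that every sequence $\varepsilon\to0$ has a subsequence along which $|\operatorname{Im}\rho|\ge\varepsilon^Ce^{-2\alpha_{l_0}L/\varepsilon}$. Constants may depend on the subsequence. We use the notation of Section 2.4, with $v=G(\rho)g$.

For a real Lipschitz function $\zeta$ on $W$, testing the equation of $v$ with $\zeta^2\bar v$ gives
$$\operatorname{Re}q_\rho(\zeta v,\zeta\bar v)=\int|\nabla\zeta|^2|v|^2+\operatorname{Re}\int_\Gamma\zeta^2g\bar v.\tag{15}$$
If $\zeta$ is constant on $\Gamma_2$, then $g_2=M_2f_2$ and (5) show that the integral over $\Gamma_2$ is $o(\|\zeta v\|_{H^1}^2)$.

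**Step 1: one of finitely many modes enters the neck.** The space $\mathcal E$ is finite-dimensional and vanishing orders are finite. So there is $m_*$ such that the $m_*$-jet of $\partial_\nu\varphi$ at $p_1$ determines $\varphi\in\mathcal E$.

Taylor's formula gives $\beta\ge c\varepsilon^{m_*}$. Since $g=(\partial_\nu\varphi,0)+o(\beta)$, it also shows that, along a subsequence, $g/\beta$ satisfies the hypothesis of Lemma 7 with a polynomial $h\ne0$ of degree at most $m_*$.

For such $h$, the profile $U_h$ cannot vanish on the half-cylinder $t>t_0$. Otherwise it would vanish on $Z_1\setminus\overline{H_1}$ by analyticity. Then $\|\nabla U_h\|^2=\int_{\Sigma_1}h\bar U_h=0$, which forces $h=0$. By finite dimensionality, there is $l_0$ such that, for every nonzero $h$ of degree at most $m_*$, one of the first $l_0$ transverse modes of $U_h$ is nonzero.

Put $t=s/\varepsilon$ and expand $v$ in the eigenfunctions $\psi^{(l)}$ of $D$:
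$$v=\sum_lv_l(t)\psi^{(l)}(Y),\qquad v_l=A_le^{-\theta_lt}+B_le^{\theta_lt}.$$
Here $\theta_l=\sqrt{\alpha_l^2-\varepsilon^2\rho}=\alpha_l+O(\varepsilon^2)$. We have $2A_le^{-\theta_lt}=v_l-v_l'/\theta_l$. Lemma 7, applied on $t_0<t<t_0+1$, therefore gives
$$\max_{l\le l_0}|A_l|\ge c\,\varepsilon\beta,\qquad\sum_l|A_le^{-\theta_l(t_0+1)}|^2\le C\varepsilon^2\beta^2.\tag{16}$$

**Step 2: a doubling estimate at the exit.** Put $t'=L/\varepsilon-t_0-t$. For $i=1,2$, let $\|\cdot\|_{(i)}$ be the $L^2(dt\,dY)$ norm on $0<t'<i$. Set $a=\|v\|_{(1)}$.

For $l\le l_0$, the functions $e^{\pm\theta_lt'}$ are uniformly linearly independent on $(0,1)$. With (16), this gives
$$a\ge c\,\varepsilon\beta\,e^{-\alpha_{l_0}L/\varepsilon}.\tag{17}$$
We split $v$ into three parts.

* The modes $l\le l_0$ have $(2)$-norm at most $Ca$, by the same linear independence.
* The $A$-terms with $l>l_0$ have $(2)$-norm at most $C\varepsilon\beta e^{-\alpha_{l_0}L/\varepsilon}\le Ca$, by (16) and (17).
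* The $B$-terms with $l>l_0$ consequently have $(1)$-norm at most $Ca$. They decrease in modulus as $t'$ grows, so their $(2)$-norm is also at most $Ca$.

Hence $\|v\|_{(2)}\le Ca$.

**Step 3: a nonzero moment on the outer aperture.** Apply (15) with $\zeta=1$ for $t'\le1$ and $\zeta=0$ for $t'\ge2$. This gives $\|\nabla(\zeta v)\|^2\le C\varepsilon^{n-2}a^2$.

Along a subsequence, $a^{-1}(\zeta v)(p_2+\varepsilon X)$ therefore converges weakly in $H^1_{\rm loc}$ to some $V\in\mathcal H(Z_2)$ with $\|V\|_{(1)}=1$. The rescaled trace inequality gives
$$\|g_2\|_\infty\le C\|f_2\|_{L^1}\le Ca\,\varepsilon^{n-1}.\tag{18}$$
So the rescaled source $\varepsilon g_2/a$ tends to zero. Hence $V$ is harmonic in the connected set obtained by removing the half-cylinder $t'\ge1$ from $Z_2$.

The trace of $V$ on $\Sigma_2$ is nonzero. Otherwise $V|_{H_2}$ would be a finite-energy harmonic function with zero boundary values, hence zero. Analyticity would then contradict $\|V\|_{(1)}=1$.

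By density of polynomials, some moment of $V|_{\Sigma_2}$ is nonzero. Let $y$ denote the coordinates on $\partial\Omega_2$ given by projection to the tangent plane, centred at $p_2$. Then for some fixed multi-index $I$,
$$\Big|\int_{\Gamma_2}f_2\,y^I\Big|\ge c\,a\,\varepsilon^{n-1+|I|}.\tag{19}$$

**Step 4: radiation.** Let $\Phi(\lambda,y)\in L^2(S^{n-1})$ be the far-field pattern of $Q_2(\lambda;\cdot,y)$. It is smooth in $(\lambda,y)$.

The derivatives $\partial_y^{I'}\Phi(\lambda_0,0)$ are linearly independent. Indeed, a nontrivial combination of them is the pattern of an outgoing solution whose Dirichlet data are a nonzero distribution supported at $p_2$. That pattern is nonzero by Rellich's theorem.

Expand $\Phi$ in $y$ to order $|I|$. Using (18) and (19),
$$\Big\|\int f_2(y)\Phi(\lambda,y)\Big\|\ge c\max_{|I'|\le|I|}\Big|\int f_2\,y^{I'}\Big|-C\varepsilon^{|I|+1}\|f_2\|_{L^1}\ge c\,a\,\varepsilon^{n-1+|I|}.$$
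Also,
$$\operatorname{Fl}(Q_2(\rho)f_2)-\operatorname{Fl}(Q_2(\lambda)f_2)=O(|\operatorname{Im}\rho|\,\|f_2\|_{L^1}^2)=o(|\operatorname{Im}\rho|).$$
So (11) gives $|\operatorname{Im}\rho|\ge c\,a^2\varepsilon^{2(n-1+|I|)}$. Together with (17) and $\beta\ge c\varepsilon^{m_*}$, this proves the lower bound.

**Step 5: the planar case.** If $n=2$ and $\lambda_0$ is simple, then $h$ is a multiple of $x^m$. By Theorem 3, the first mode of $U_h$ is nonzero unless $m$ is odd and the junction is perpendicular. In that case $U_{x^m}$ is odd, and it is positive in $Z_1\cap\{x>0\}$ by the maximum principle. So its second mode is nonzero. Thus $l_0=2$ suffices, and $\alpha_2=\pi$.

Finally, suppose that $\Omega_0$ is symmetric and $u_1$ is odd. Since $\Pi u$ determines $u$, the resonant state is odd. Hence $v$, which equals $u$ in the neck, is odd there.

Fix $0<\pi'<\pi$. Let $\zeta=e^{\pi'(t-t_0)}$ for $t_0\le t\le L/\varepsilon-t_0$, extended by constants. The Poincaré inequality for odd functions on $(-1,1)$ gives
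$$\int|\nabla\zeta|^2|v|^2\le(\pi'/\pi)^2\|\nabla(\zeta v)\|^2.$$
The resonance does not depend on the choice of the $\omega_j$. We take them so small that $(\lambda_0+1)\|\xi\|^2\le\frac12\big(1-(\pi'/\pi)^2\big)\|\nabla\xi\|^2$ on $H^1_0(W)$.

The integral over $\Gamma_1$ in (15) is bounded, so (15) yields $\|\zeta v\|_{H^1}\le C$. Thus $\|f_2\|_{L^1}\le Ce^{-\pi'L/\varepsilon}$, and (11) gives $|\operatorname{Im}\rho|\le Ce^{-2\pi'L/\varepsilon}$. Letting $\pi'\to\pi$ completes the proof. ∎

## References

[AFT] L. Abatangelo, V. Felli, S. Terracini, *Singularity of eigenfunctions at the junction of shrinking tubes, Part II*, arXiv:1302.2865.

[AO] L. Abatangelo, R. Ognibene, *Sharp behavior of Dirichlet–Laplacian eigenvalues for a class of singularly perturbed problems*, arXiv:2301.11729.

[AKS] N. Aronszajn, A. Krzywicki, J. Szarski, *A unique continuation theorem for exterior differential forms on Riemannian manifolds*, Ark. Mat. 4 (1962).

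[BHM] R. Brown, P. Hislop, A. Martinez, *Lower bounds on the interaction between cavities connected by a thin tube*, Duke Math. J. 73 (1994).

[DGM1] T. Duyckaerts, A. Grigis, A. Martinez, *Resonance widths for general Helmholtz resonators with straight neck*, Duke Math. J. 165 (2016), 2793–2810.

[DGM2] T. Duyckaerts, A. Grigis, A. Martinez, *Excited resonance widths for Helmholtz resonators with straight neck*, J. Spectr. Theory 10 (2020), 561–580.

[DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[Ga] R. Gadyl'shin, *Existence and asymptotics of poles with small imaginary part for the Helmholtz resonator*, Russian Math. Surveys 52 (1997), 1–72.

[HS] B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984).

[HM] P. Hislop, A. Martinez, *Scattering resonances of a Helmholtz resonator*, Indiana Univ. Math. J. 40 (1991), 767–788.

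[JK] D. Jerison, C. Kenig, *Boundary behavior of harmonic functions in non-tangentially accessible domains*, Adv. Math. 46 (1982).

[MN] A. Martinez, L. Nédélec, *Optimal lower bound of the resonance widths for the Helmholtz resonator*, arXiv:1402.6493.

[S] *Helmholtz resonators: degeneration, regularity and expansions*, arXiv:2612.16116.
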